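\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{url}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bsE}{\boldsymbol{E}}
\newcommand{\bsN}{\boldsymbol{N}}
\newcommand{\bsU}{\boldsymbol{U}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bsi}{\boldsymbol{\sigma}}
\newcommand{\eR}{\mathcal{R}}
\newcommand{\eS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\GOE}{GOE}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Critical values of random functions]{Critical values of random functions on compact manifolds: an elementary proof}
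\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicolaescu proved that the expected distribution of critical values of a random combination of Laplace eigenfunctions on a compact $m$-manifold has a universal limit, expressed through the eigenvalue density of $(m+1)\times(m+1)$ GOE matrices. We give a short, self-contained proof that uses no parametrix, no Tauberian theorem and no formula for the joint law of the eigenvalues. It yields convergence in total variation. We also give a short proof that the universal limit becomes Gaussian as $m\to\infty$.
\end{abstract}

\maketitle

\tableofcontents

\section{Overview}

This note simplifies the proof of the main theorem of Nicolaescu's paper \cite{N1}, which ties the critical values of random functions on a compact manifold to the eigenvalues of random symmetric matrices. The deepest input of the original proof is the asymptotic behavior of the derivatives of the spectral function of the Laplacian. We show that the part of it that the theorem needs follows in a page from interior elliptic estimates. The random matrix formula then comes from a comparison of two covariance matrices.

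\subsection{The setup}
Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $m>1$ and volume $1$. Choose real eigenfunctions $\Psi_j$ of the nonnegative Laplacian, $\Delta_g\Psi_j=\lambda_j\Psi_j$, that form an orthonormal basis of $L^2(M)$. For $L>0$ put
\[
\bsU^L=\operatorname{span}\{\Psi_j:\lambda_j\le L^2\},\qquad
\bu=\sum_{\lambda_j\le L^2}u_j\Psi_j,
\]
with independent standard Gaussian coefficients $u_j$. Write $\gamma_v$ for the centered Gaussian law of variance $v\geq 0$, so that $\gamma_0=\delta_0$. For $\omega\ge0$ let $\bu_\omega=X_\omega+\bu$, where the random constant $X_\omega$ has law $\gamma_\omega$ and is independent of $\bu$.

The critical values of a Morse function $w$ are recorded by the measure
\[
\bsi_w=\sum_{dw(p)=0}\delta_{w(p)}.
\]
We will see that $\bu$ is almost surely (a.s.) Morse when $L$ is large. We may then set $\bsi^L=\bsE\bsi_{\bu}$ and $\bsi^L_\omega=\bsE\bsi_{\bu_\omega}$. Adding a constant translates the critical values, so
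\begin{equation}\label{eq:conv}
\bsi^L_\omega=\gamma_\omega*\bsi^L.
\end{equation}
The common mass $\bsN^L$ of these measures is the mean number of critical points of $\bu$.

Let $s_m$, $d_m$, $h_m$ be the integrals of $1$, $\xi_1^2$, $\xi_1^2\xi_2^2$ over the unit ball of $\bR^m$ against $(2\pi)^{-m}d\xi$. Explicitly,
\[
s_m=\frac{(4\pi)^{-m/2}}{\Gamma(1+\frac m2)},\qquad
d_m=\frac{s_m}{m+2},\qquad
h_m=\frac{s_m}{(m+2)(m+4)}.
\]
As in \cite{N1}, the variance $\omega$ is specified by a parameter $r\ge r_m:=\frac{m+2}{m+4}$:
\begin{equation}\label{eq:omega}
s_m^\omega=r\,\frac{d_m^2}{h_m}=\frac{r}{r_m}\,s_m,\qquad
\omega=(s_m^\omega-s_m)L^m.
\end{equation}
The value $r=r_m$ corresponds to the unperturbed function $\bu$.

\subsection{Statements of the main results}
Let $\eS_N$ be the space of real symmetric $N\times N$ matrices. A random $A\in\eS_N$ has law $\GOE_N^v$ if it is centered Gaussian with
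\[
\bsE(a_{ij}a_{k\ell})=v(\delta_{ik}\delta_{j\ell}+\delta_{i\ell}\delta_{jk}).
\]
Let $\rho_{N,v}$ be the probability density of a uniformly chosen eigenvalue of such a matrix. We write $\eR_t$ for the map $x\mapsto tx$ of $\bR$, and $\propto$ for equality up to a positive constant factor.

The three statements below were proved in \cite{N1}, with weak convergence in each.

\begin{theorem}\label{th:main}
For large $L$ the function $\bu$ is a.s.\ Morse and $\bsN^L$ is finite. Let $r\ge1$, and let $\omega$ be given by \eqref{eq:omega}. When $L\to\infty$,
\[
\frac1{\bsN^L}\Bigl(\eR_{1/\sqrt{s_m^\omega L^m}}\Bigr)_*\bsi^L_\omega\longrightarrow\bsi_{m,r}
\]
in total variation, and hence weakly, where $\bsi_{m,r}$ is the probability measure with
\begin{equation}\label{eq:main}
\bsi_{m,r}\propto\gamma_{\frac{r-1}r}*\Bigl(e^{-r\lambda^2/4}\rho_{m+1,1/r}(\lambda)\,d\lambda\Bigr).
\end{equation}
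For $r=1$ this reads $\bsi_{m,1}\propto e^{-\lambda^2/4}\rho_{m+1,1}(\lambda)\,d\lambda$.
\end{theorem}

\begin{corollary}[Universality]\label{cor:univ}
When $L\to\infty$, the measures $\frac1{\bsN^L}\bigl(\eR_{1/\sqrt{\dim\bsU^L}}\bigr)_*\bsi^L$ converge in total variation. Their limit $\bsi_m$ is the only probability measure satisfying
\begin{equation}\label{eq:univ}
\gamma_{\frac2{m+2}}*\bsi_m=\Bigl(\eR_{\sqrt{\frac{m+4}{m+2}}}\Bigr)_*\bsi_{m,1}.
\end{equation}
\end{corollary}

\begin{corollary}\label{cor:clt}
The weak limit of $\bsi_m$ as $m\to\infty$ is $\gamma_2$.
\end{corollary}

\subsection{Related results}
The proof in \cite{N1} builds on \cite{N2} and imports three results:
\begin{itemize}
\item the asymptotics of the spectral function and its derivatives, due to H\"ormander \cite{H1} and Xu \cite{Xu}, which rest on a wave parametrix and a Tauberian theorem;
\item the general Kac--Rice theorem of Adler and Taylor \cite{AT};
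\item the joint density of the GOE eigenvalues.
\end{itemize}
It then conditions the Hessian on the value of the function and evaluates the resulting Gaussian integrals, separately for $r>1$ and $r=1$. The sequel \cite{N3} treats smooth spectral cutoffs by the same plan.

For isotropic fields, the distribution of critical values was later computed in greater detail by Cheng and Schwartzman \cite{CS}, Aza\"{\i}s and Delmas \cite{AD}, and Kuriki, Matsubara and Iso \cite{KMI}. In particular, \cite[\S3]{AD} contains a Euclidean version of \eqref{eq:main} for each Morse index. These computations also use conditioning and a joint eigenvalue density, and transferring them to a general manifold still requires the spectral asymptotics. The classical alternative for the leading term of those asymptotics, the heat kernel method \cite{MP}, again needs a parametrix and a Tauberian theorem.

The proof below uses none of the three imported results. Its main new step is the proof of Lemma \ref{lem:spec}, whose statement is a weak form of the H\"ormander--Xu asymptotics. We do not recover their $O(L^{-1})$ remainder, which plays no part in the statements above. The second simplification is to write the value of the function in terms of the scalar shift in its Hessian, as in \eqref{eq:model}. This displays the convolution in \eqref{eq:main} for all $r\ge1$ at once, with no integral to evaluate.

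Several ideas are borrowed. The a priori bound in Lemma \ref{lem:spec} is the classical one of \cite[Thm.~17.5.3]{H2}; see also \cite{N4}. Deducing the limit of rescaled spectral projections from the limit of the operators is the method of Borodin and Olshanski \cite{BO}. Bornemann \cite{Bo} applied it to Sturm--Liouville operators and noted that derivative bounds would give pointwise convergence of the kernels. Berman \cite{Be} uses rescaling and compactness in a similar way for Bergman kernels. We identify the limit by testing with high powers of the Laplacian, a device from real Paley--Wiener theory \cite{AJ}.

On the probabilistic side, proving Kac--Rice formulas on an incidence manifold is standard \cite{SS,N2}. The description of the Hessian as a GOE matrix plus an independent scalar appears in the work of Fyodorov \cite{Fy}, to whom Lemma \ref{lem:goe} is due. We derive that lemma from a quadratic form on the sphere. This reverses the case $p=2$ of the computation in \cite{ABC}; compare \cite{N5}. Corollary \ref{cor:clt} is proved by the standard resolvent method \cite{PS}, in place of the uniform asymptotics of $\rho_{N,v}$ used in \cite{N1}.

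\subsection{Organization of the paper}
Subsection \ref{s:KR} derives the Kac--Rice formula and the Morse property from one Jacobian computation. Subsection \ref{s:main} proves the spectral lemma and Theorem \ref{th:main}. The corollaries are proved in Subsections \ref{s:univ} and \ref{s:clt}. Appendix \ref{s:goe} proves the one identity about random matrices that the theorem needs.

\section{Proofs}

\subsection{A Kac--Rice formula}\label{s:KR}
In this subsection the volume of $(M,g)$ is arbitrary. An orthonormal frame at $p$ lets us regard the $2$-jet of a function $w$ as a vector
\[
j_pw=\bigl(w(p),\,dw(p),\,\Hess_pw\bigr)\in\bR\oplus\bR^m\oplus\eS_m.
\]

\begin{lemma}\label{lem:KR}
Let $w$ be a centered nondegenerate Gaussian element of a finite-dimensional space $V\subset C^\infty(M)$. Assume that $j_pw$ has a density for every $p$, and let $q_p$ be its continuous version. Then $w$ is a.s.\ Morse, and $\bsE\bsi_w$ has the density
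\[
t\longmapsto\int_M\int_{\eS_m}|\det H|\,q_p(t,0,H)\,dH\,dV_g(p).
\]
The inner integral does not depend on the frame.
\end{lemma}

\begin{proof}
Give $V$ the inner product for which $w$ is standard Gaussian, and let $\varphi$ be the density of $w$. The maps $D_p:V\to T_p^*M$, $D_pv=dv(p)$, are onto. Their kernels $K_p$ therefore form a vector bundle
\[
K=\{(p,v)\in M\times V: dv(p)=0\},\qquad\dim K=\dim V.
\]
Equip $K$ with the measure $dv\,dV_g(p)$, and let $\pi:K\to V$ be the projection.

A vector $(\dot p,\dot v)$ is tangent to $K$ at $(p,v)$ when $(\Hess_pv)\dot p+D_p\dot v=0$. Thus $d\pi$ is the identity on $K_p$, and modulo $K_p$ it is the map
\[
-(D_p|_{K_p^\perp})^{-1}\Hess_pv:\ T_pM\to K_p^\perp.
\]
So the Jacobian of $\pi$ is $J=|\det\Hess_pv|/\sqrt{\det D_pD_p^*}$. In particular, the non-Morse functions are the critical values of $\pi$, and they form a null set by Sard's theorem.

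The area formula \cite[3.2.5]{Fe} says that $\int_V\sum_{z\in\pi^{-1}(v)}F(z)\,dv=\int_KFJ$ for Borel $F\geq0$. For Borel $f\ge0$, the choice $F(p,v)=f(v(p))\varphi(v)$ gives
\[
\bsE\int f\,d\bsi_w=\int_M\int_{K_p}f(v(p))\,|\det\Hess_pv|\,
\frac{\varphi(v)\,dv}{\sqrt{\det D_pD_p^*}}\;dV_g(p).
\]
The measure $\varphi(v)\,dv/\sqrt{\det D_pD_p^*}$ is the standard Gaussian measure of $K_p$ multiplied by $\det(2\pi D_pD_p^*)^{-1/2}$. The first factor is the law of $w$ given $dw(p)=0$, and the second is the density of $dw(p)$ at $0$. The image of this measure under $v\mapsto(v(p),\Hess_pv)$ is therefore $q_p(t,0,H)\,dt\,dH$, in any frame.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{s:main}
We first find the limiting covariance of the jet of $\bu$.

\begin{lemma}\label{lem:spec}
Let $|\alpha|,|\beta|\le2$, and take derivatives in normal coordinates at $p$. Uniformly in $p$ and in the frame defining the coordinates,
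\begin{equation}\label{eq:spec}
\lim_{L\to\infty}\frac{\bsE\bigl(\pa^\alpha\bu(p)\,\pa^\beta\bu(p)\bigr)}{L^{m+|\alpha|+|\beta|}}
=\frac1{(2\pi)^m}\int_{|\xi|\le1}(\ii\xi)^\alpha\,\overline{(\ii\xi)^\beta}\,d\xi.
\end{equation}
\end{lemma}

We use the interior estimate for a second order elliptic operator $Q$ with smooth coefficients \cite[\S6.3.1, Thm.~2]{Ev}. If $\bB_R=\{|x|<R\}\subset\bR^m$ and $j\geq0$, then
\begin{equation}\label{eq:interior}
\|f\|_{H^{j+2}(\bB_R)}\le C\bigl(\|Qf\|_{H^j(\bB_{2R})}+\|f\|_{L^2(\bB_{2R})}\bigr).
\end{equation}
Here $C$ depends only on $m$, $j$, $R$, the ellipticity constant of $Q$, and a bound for its coefficients in $C^{j+1}(\bB_{2R})$.

\begin{proof}[Proof of Lemma \ref{lem:spec}]
Take any sequence $L\to\infty$, with a point $p_L$ and a frame at $p_L$ for each $L$. It is enough to prove \eqref{eq:spec} along a subsequence. Test functions may be complex valued.

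\smallskip
\noindent\emph{Rescaling.} Let $dV_L$, $\|\cdot\|_L$ and $\Delta_L=L^{-2}\Delta_g$ be the volume measure, the $L^2(M)$-norm and the Laplacian of the metric $L^2g$. We work in its normal coordinates $x$ at $p_L$, whose domains exhaust $\bR^m$. There the metric has coefficients $g_{ij}(x/L)$, where $g_{ij}$ are the coefficients of $g$ in $g$-normal coordinates at $p_L$. Since $M$ is compact, they tend to $\delta_{ij}$ in $C^\infty_{\rm loc}(\bR^m)$.

Fix an integer $n$ with $2n>3+m/2$. Apply Sobolev's inequality, and then \eqref{eq:interior} $n$ times with $Q=\Delta_L$. For each $R$ we get a constant $C_R$ such that, for all large $L$,
\[
\|f\|_{C^3(\bB_R)}\le C_R\max_{0\le j\le n}\|\Delta_L^jf\|_L,\qquad f\in C^\infty(M).
\]
Let $P_L$ be the orthogonal projection onto $\bsU^L$. We have $0\le\Delta_L\le1$ on $\bsU^L$ and $\Delta_L\ge1$ on its orthogonal complement. Hence
\begin{align}
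\|P_Lf\|_{C^3(\bB_R)}&\le C_R\|f\|_L,\label{eq:low}\\
\|f-P_Lf\|_{C^3(\bB_R)}&\le C_R\|\Delta_L^kf\|_L\qquad\text{for every }k\ge n.\label{eq:high}
\end{align}
The argument rests on the fact that $C_R$ does not depend on $k$.

\smallskip
\noindent\emph{Compactness.} The functions $\psi_j=L^{-m/2}\Psi_j$ are orthonormal for $dV_L$. Put
\[
a_L=\sum_{\lambda_j\le L^2}\pa_x^\alpha\psi_j(0)\,\psi_j\in\bsU^L,
\qquad\text{so that}\qquad
\int_Ma_Lf\,dV_L=\pa_x^\alpha(P_Lf)(0).
\]
The quotient on the left of \eqref{eq:spec} is exactly $\pa_x^\beta a_L(0)$. By \eqref{eq:low} and duality, $\|a_L\|_L\le C_1$. A second use of \eqref{eq:low}, with $f=a_L$, bounds $a_L$ in $C^3(\bB_R)$ for every $R$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^2_{\rm loc}(\bR^m)$ to a function $a$. By Fatou's lemma, $a\in L^2(\bR^m)$.

\smallskip
\noindent\emph{The limit.} Let $k\ge n$ and $\phi\in C_c^\infty(\bR^m)$. For large $L$ we may view $\phi$ as a function on $M$. From $\|\Delta_L^ka_L\|_L\le\|a_L\|_L\le C_1$ and from \eqref{eq:high} we get
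\[
\Bigl|\int a_L\,\Delta_L^k\phi\,dV_L\Bigr|\le C_1\|\phi\|_L,\qquad
\Bigl|\pa^\alpha\phi(0)-\int a_L\phi\,dV_L\Bigr|\le C_1\|\Delta_L^k\phi\|_L.
\]
Let $L\to\infty$ with $k$ and $\phi$ fixed. With $\Delta=-\sum_i\pa_i^2$ on $\bR^m$, this gives
\begin{equation}\label{eq:two}
\Bigl|\int a\,\Delta^k\phi\,dx\Bigr|\le C_1\|\phi\|_{L^2},\qquad
\Bigl|\pa^\alpha\phi(0)-\int a\phi\,dx\Bigr|\le C_1\|\Delta^k\phi\|_{L^2}.
\end{equation}
By density, both inequalities hold for all Schwartz functions $\phi$.

Now let $k\to\infty$, and write $\hat\phi(\xi)=\int\phi(x)e^{-\ii x\cdot\xi}dx$. If $\hat\phi\in C_c^\infty(\{|\xi|>1\})$, then the Schwartz functions $\Delta^{-k}\phi$ tend to $0$ in $L^2$. The first inequality in \eqref{eq:two}, applied to them, gives $\int a\phi\,dx=0$. If $\hat\phi\in C_c^\infty(\{|\xi|<1\})$, then $\Delta^k\phi\to0$ in $L^2$, and the second inequality gives $\int a\phi\,dx=\pa^\alpha\phi(0)$. In both cases
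\[
\int a\phi\,dx=\frac1{(2\pi)^m}\int_{|\xi|\le1}(\ii\xi)^\alpha\hat\phi(\xi)\,d\xi.
\]
The unit sphere is a null set, so functions $\phi$ of these two kinds span a dense subspace of $L^2(\bR^m)$. Therefore
\[
a(x)=\frac1{(2\pi)^m}\int_{|\xi|\le1}(\ii\xi)^\alpha e^{-\ii x\cdot\xi}\,d\xi,
\]
and $\lim\pa_x^\beta a_L(0)=\pa^\beta a(0)$ is the right side of \eqref{eq:spec}.
\end{proof}

We can now prove the theorem.

\medskip
\noindent{\bf Step 1. Convergence.} In this step we allow any $r\ge r_m$ and any numbers $c_L\sim\sqrt{s_m^\omega L^m}$. Since $\bsU^L$ contains the constants, $w=\bu_\omega/c_L$ is a centered nondegenerate Gaussian element of $\bsU^L$. We compute its jets in the metric $(\kappa L)^2g$, where $\kappa=(h_m/s_m^\omega)^{1/4}$. This divides $dw$ by $\kappa L$ and $\Hess w$ by $(\kappa L)^2$.

By \eqref{eq:omega} we have $d_m/(\kappa^2s_m^\omega)=r^{-1/2}$. Lemma \ref{lem:spec} and the symmetry of the ball now show that the covariance of $j_pw$ converges, uniformly in the point and the frame, to that of a centered Gaussian vector $(S,W,H)\in\bR\oplus\bR^m\oplus\eS_m$. Here $W$ is independent of $(S,H)$, because the odd moments of the ball vanish, and
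\begin{equation}\label{eq:cov}
\bsE S^2=1,\qquad
\bsE(SH_{ij})=-\frac{\delta_{ij}}{\sqrt r},\qquad
\bsE(H_{ij}H_{k\ell})=\delta_{ij}\delta_{k\ell}+\delta_{ik}\delta_{j\ell}+\delta_{i\ell}\delta_{jk}.
\end{equation}
This vector is nondegenerate. Indeed, the right side of \eqref{eq:spec} is the Gram matrix of the linearly independent monomials $(\ii\xi)^\alpha$, and adding $X_\omega$ only increases the covariance.

So for large $L$ all the jets $j_pw$ have densities. At each point of $\bR\oplus\bR^m\oplus\eS_m$ these converge to the density $q$ of $(S,W,H)$, uniformly in $p$ and the frame, and they have a common Gaussian majorant. By Lemma \ref{lem:KR}, the function $w$, and hence $\bu$, is a.s.\ Morse, and $\bsN^L<\infty$. The metric $(\kappa L)^2g$ has volume $(\kappa L)^m$. By dominated convergence, the density of $(\kappa L)^{-m}\bsE\bsi_w$ therefore tends in $L^1(\bR)$ to
\[
t\longmapsto\int_{\eS_m}|\det H|\,q(t,0,H)\,dH.
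\]
By independence, $q(\cdot,0,\cdot)$ is a positive multiple of the density of $(S,H)$. Dividing by the total masses, we obtain convergence in total variation,
\begin{equation}\label{eq:limit}
\frac1{\bsN^L}\bigl(\eR_{1/c_L}\bigr)_*\bsi_\omega^L\longrightarrow\bsi_{m,r},
\qquad\text{where}\quad
\int f\,d\bsi_{m,r}:=\frac{\bsE\bigl(f(S)\,|\det H|\bigr)}{\bsE|\det H|}.
\end{equation}

\medskip
\noindent{\bf Step 2. Identification.} Let $r\ge1$. Take independent $A$, $Y$, $Z$ with laws $\GOE_m^1$, $\gamma_1$, $\gamma_{(r-1)/r}$. The Gaussian pair
\begin{equation}\label{eq:model}
S=\frac Y{\sqrt r}+Z,\qquad H=A-Y\one_m
\end{equation}
has the covariances \eqref{eq:cov}, so we may use it in \eqref{eq:limit}. Thus $\bsi_{m,r}$ is the law of $Y/\sqrt r+Z$ after the probability measure is reweighted by $|\det(A-Y\one_m)|$.

The weight does not involve $Z$, so $Z$ keeps its law and stays independent of $Y$. By Lemma \ref{lem:goe}, the new density of $Y$ is proportional to
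\[
e^{-y^2/2}\,\bsE|\det(A-y\one_m)|\;\propto\;e^{-y^2/4}\rho_{m+1,1}(y).
\]
Dividing a $\GOE^1_{m+1}$ matrix by $\sqrt r$ gives a $\GOE^{1/r}_{m+1}$ matrix, so $\rho_{m+1,1}(\sqrt r\lambda)\propto\rho_{m+1,1/r}(\lambda)$. The new density of $Y/\sqrt r$ is therefore proportional to $e^{-r\lambda^2/4}\rho_{m+1,1/r}(\lambda)$. Adding $Z$ gives \eqref{eq:main}.\qed

\subsection{Proof of Corollary \ref{cor:univ}}\label{s:univ}
By Lemma \ref{lem:spec}, $\dim\bsU^L=\int_M\bsE\,\bu(p)^2\,dV_g(p)\sim s_mL^m$. The convergence is then the case $r=r_m$, $c_L=\sqrt{\dim\bsU^L}$ of \eqref{eq:limit}, with $\bsi_m=\bsi_{m,r_m}$.

Next take $r=1$, so that $s_m^\omega=\frac{m+4}{m+2}s_m$ and $\omega=\frac2{m+2}s_mL^m$. Push \eqref{eq:conv} forward by $\eR_{1/\sqrt{s_mL^m}}$, divide by $\bsN^L$, and apply \eqref{eq:limit} on each side. The result is \eqref{eq:univ}. Its solution is unique because the Fourier transform of a Gaussian measure has no zeros.\qed

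\subsection{Proof of Corollary \ref{cor:clt}}\label{s:clt}
In \eqref{eq:univ} the variance tends to $0$ and the dilation factor tends to $1$. So it suffices to show that $\bsi_{m,1}\to\gamma_2$ weakly.

We use Gaussian integration by parts and the Gaussian Poincar\'e inequality \cite[\S2.1]{PS}. If $\zeta$ is a standard Gaussian vector and $F$ is a bounded $C^1$ function with bounded gradient, they state that
\[
\bsE\bigl(\zeta_aF(\zeta)\bigr)=\bsE\,\pa_aF(\zeta),\qquad
\bsE|F(\zeta)-\bsE F(\zeta)|^2\le\bsE|\nabla F(\zeta)|^2.
\]
Put $N=m+1$, and let $(E_a)$ be an orthonormal basis of $\eS_N$ for the trace inner product. Then $B=\sqrt2\sum_a\zeta_aE_a$ has law $\GOE_N^1$. Let $\theta_1,\dots,\theta_N$ be its eigenvalues. Fix $z$ with $\eta=\im z>0$, and set
\[
G=(B-z\one_N)^{-1},\qquad T=\tr G,\qquad t=\bsE T.
\]
We have $\pa_aG=-\sqrt2\,GE_aG$ and $2\sum_aE_aGE_a=T\one_N+G$. Integration by parts gives
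\[
N+zt=\bsE\tr(BG)=-\bsE T^2-\bsE\tr G^2.
\]
Since $\sum_j|\theta_j-z|^{-2}=\eta^{-1}\im T$, we have $|\bsE\tr G^2|\le\eta^{-1}|t|$. By the Poincar\'e inequality,
\[
|\bsE T^2-t^2|\le\bsE|T-t|^2\le2\,\bsE\sum_j|\theta_j-z|^{-4}\le2\eta^{-3}|t|.
\]
Hence $\tau_N(z):=t/\sqrt N$ satisfies
\[
|\tau_N(z)^2+1|\le N^{-1/2}\bigl(|z|+\eta^{-1}+2\eta^{-3}\bigr)|\tau_N(z)|.
\]
It follows that $\tau_N(z)$ stays bounded and that $\tau_N(z)^2\to-1$. As $\im\tau_N(z)>0$, we get $\tau_N(z)\to\ii$.

Now $\tau_N(z)=\sqrt N\int(\lambda-z)^{-1}\rho_{N,1}(\lambda)\,d\lambda$. So the measure
\[
\mu_N=\sqrt N\,(1+\lambda^2)^{-1}\rho_{N,1}(\lambda)\,d\lambda
\]
has mass $\im\tau_N(\ii)\to1$. For $z\ne\ii$, partial fractions give
\[
\int\frac{d\mu_N(\lambda)}{\lambda-z}
=\frac{\tau_N(z)-\re\tau_N(\ii)-z\im\tau_N(\ii)}{1+z^2}
\longrightarrow-\frac1{z+\ii}.
\]
The limit is the Stieltjes transform of the Cauchy law $\pi^{-1}(1+\lambda^2)^{-1}d\lambda$. A finite measure is determined by its Stieltjes transform, so the Cauchy law is the only weak-$*$ limit point of the bounded sequence $(\mu_N)$ in $C_0(\bR)^*$. For bounded continuous $f$, testing against $(1+\lambda^2)e^{-\lambda^2/4}f(\lambda)$ yields
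\[
\sqrt N\int f(\lambda)e^{-\lambda^2/4}\rho_{N,1}(\lambda)\,d\lambda
\longrightarrow\frac1\pi\int f(\lambda)e^{-\lambda^2/4}\,d\lambda.
\]
Dividing by the case $f=1$ shows that $\bsi_{m,1}\to\gamma_2$.\qed

\appendix

\section{An identity for random symmetric matrices}\label{s:goe}

The following identity of Fyodorov \cite{Fy} is a special case of Lemma \ref{lem:KR}.

\begin{lemma}\label{lem:goe}
If $A$ has law $\GOE_m^1$, then $\rho_{m+1,1}(y)\propto e^{-y^2/4}\,\bsE|\det(A-y\one_m)|$.
\end{lemma}

\begin{proof}
Let $B=(b_{ij})_{0\le i,j\le m}$ have law $\GOE_{m+1}^1$, and consider $w(x)=\langle Bx,x\rangle$ on the unit sphere $S^m$. The law of $w$ is invariant under $O(m+1)$. Its jet at the point $e_0$ is
\[
\bigl(b_{00},\ 2b,\ 2(A-b_{00}\one_m)\bigr),\qquad
b=(b_{0i})_{i\ge1},\quad A=(b_{ij})_{i,j\ge1}.
\]
Here $b_{00}$, $b$ and $A$ are independent and nondegenerate, $b_{00}$ has law $\gamma_2$, and $A$ has law $\GOE_m^1$. By Lemma \ref{lem:KR}, $w$ is a.s.\ Morse and $\bsE\bsi_w$ has density proportional to $e^{-y^2/4}\,\bsE|\det(A-y\one_m)|$.

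On the other hand, the critical points of $w$ are the unit eigenvectors of $B$, and its critical values are the eigenvalues. When $w$ is Morse, its critical points are isolated, so each eigenvalue is simple and is counted twice. Thus $\bsE\bsi_w=2(m+1)\rho_{m+1,1}(y)\,dy$.
\end{proof}

\end{document}
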